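\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{arabictheorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\w}{\rightharpoonup}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bRic}{\mathbf{Ric}}
\renewcommand{\Re}{\operatorname{Re}}

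\begin{document}

\title{\textbf{Pure gauge oscillations and a short proof of\\ Burnett's conjecture in $U(1)$-symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burnett's conjecture predicts that high-frequency limits of vacuum spacetimes solve the Einstein--massless Vlasov system. In $U(1)$-symmetry and elliptic gauge it was proved by Huneau--Luk and then, assuming bounds on only two derivatives, by Guerra--Teixeira da Costa. We give a much shorter proof, which uses neither the gauge condition nor any bound on second derivatives. It rests on two observations: the oscillations of the three-dimensional quotient metric can be removed by a change of coordinates, and the nonlinearity of the remaining wave map is orthogonal to its oscillations.
\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational waves of small amplitude and high frequency carry energy, and so they curve the background on which they travel \cite{Isaacson}. In mathematical terms, the Einstein vacuum equations
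\begin{equation}\label{eq:vacuum}
\bRic(\bm g_\e)=0
\end{equation}
are not closed under weak convergence. One would like to know which matter can appear in the limit. The customary assumption is that, in a fixed chart and for each compact set $K$, there are numbers $\lambda_\e\to0$ with
\begin{equation}\label{eq:Burnett}
\|\p^k(\bm g_\e-\bm g)\|_{L^\infty(K)}\le C(K)\lambda_\e^{1-k},\qquad k=0,\dots,k_0.
\end{equation}

\begin{conjecture}[Burnett \cite{Burnett}]\label{conj}
If a smooth Lorentzian metric $\bm g$ is a limit of smooth vacuum metrics in the sense of \eqref{eq:Burnett}, then it solves the Einstein--massless Vlasov system for some measure-valued Vlasov field.
\end{conjecture}

Burnett's own formulation has $k_0=1$; see the survey \cite{HLsurvey}. In that generality, Green--Wald \cite{GW} showed that the effective energy-momentum tensor is traceless and satisfies the weak energy condition. Huneau--Luk \cite{HL} proved the conjecture for $U(1)$-symmetric metrics in elliptic gauge, with $k_0=4$, and Guerra--Teixeira da Costa \cite{GT} shortened the proof and reached $k_0=2$. Without symmetry, the conjecture is known for angularly regular metrics in double null gauge \cite{LR} and, with $k_0=2$, in generalized wave coordinates \cite{HLwave}.

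Our aim is to give a simple proof of the main theorem of \cite{GT}. The argument turns out to need fewer assumptions, and yields a statement which to our knowledge is new:

\begin{maintheorem}
Conjecture \ref{conj} holds with $k_0=1$ for metrics sharing a $U(1)$-symmetry, with no gauge condition on the quotient metric.
\end{maintheorem}

The precise version is Theorem \ref{thm:Einstein}, whose conclusion is that of \cite[Theorem 1]{GT}. The terms to be understood are of the same three kinds as in \cite{GT}:
\begin{enumerate}[label=\arabic*.]
\item \textbf{The quasilinear terms:} the quotient by the symmetry is three-dimensional, so the Einstein equations bound its whole curvature tensor. By solving one flat Poisson equation, we find coordinates in which the quotient metrics converge \emph{strongly}.
\item \textbf{The semilinear terms:} what remains is a wave map, which we view as taking values in a hyperboloid. Its nonlinearity is normal to the hyperboloid and its oscillations are tangent, so the two do not interact.
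\item \textbf{The linear terms:} since the coefficients no longer oscillate, the Vlasov equation follows from one integration by parts.
\end{enumerate}
The first step replaces the elliptic estimates and the elliptic-wave compensated compactness of \cite{HL,GT}, and in particular the analysis of three frequency regimes in \cite[Section 4.3]{GT}. The second replaces their bilinear and trilinear compensated compactness for null forms, together with the cancellation of the terms left over by it. Apart from textbook material, we use only the existence of H-measures and Calder\'on's commutator estimate for Lipschitz functions. Both are also used in \cite{HL,GT}.

\subsection{The quasilinear terms}

Let $\M=(0,T)\times\R^2$, with coordinates $x^\alpha$, $\alpha=0,1,2$, to which all function spaces refer. A $U(1)$-symmetric metric on $\M\times\R$ is one of the form
\[
\bm g=e^{-2\psi}g+e^{2\psi}(\dd x^3+\mathfrak A)^2,
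\]
where the Lorentzian metric $g$, the function $\psi$ and the 1-form $\mathfrak A$ live on $\M$. We recall the classical reduction of the Einstein equations \cite[Chapter XVI.3]{CB}, in the frame $(\p_\alpha-\mathfrak A_\alpha\p_3,\p_3)$. The equations $[\bRic(\bm g)]_{\alpha3}=0$ are equivalent to the existence of a function $\omega$ with
\begin{equation}\label{eq:twist}
\dd\mathfrak A=e^{-4\psi}\star_g\dd\omega .
\end{equation}
In that case we identify $\bm g$ with the triple $(g,\psi,\omega)$, and the other components are
\begin{equation}\label{eq:Ricci4}
[\bRic(\bm g)]_{33}=-e^{4\psi}\mathcal E,\qquad
[\bRic(\bm g)]_{\alpha\beta}=[\Ric(g)]_{\alpha\beta}-\mathbb L_{\alpha\beta}+\mathcal E g_{\alpha\beta},
\end{equation}
where
\[
\mathcal E\equiv\Box_g\psi+\tfrac12e^{-4\psi}g^{-1}(\dd\omega,\dd\omega),\qquad
\mathbb L_{\alpha\beta}\equiv2\p_\alpha\psi\,\p_\beta\psi+\tfrac12e^{-4\psi}\p_\alpha\omega\,\p_\beta\omega .
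\]
If $\psi$ and $\omega$ are only in $W^{1,4}_\loc$, these formulae are read in the sense of distributions. The vacuum equations thus become the Einstein--wave map system
\begin{equation}\label{eq:reduced}
\mathcal E=0,\qquad \nabla^\alpha(e^{-4\psi}\p_\alpha\omega)=0,\qquad \Ric(g)=\mathbb L,
\end{equation}
in which the second equation is the integrability condition for \eqref{eq:twist}. Throughout, $\e$ runs over a sequence tending to zero.

\begin{hypotheses}\label{hyp}
The triples $\bm g_\e\equiv(g_\e,\psi_\e,\omega_\e)$ are smooth, $g$ is a smooth Lorentzian metric, and $\bm g\equiv(g,\psi,\omega)$ satisfies
\[
g_\e\w g,\qquad\psi_\e\w\psi,\qquad\omega_\e\w\omega\qquad\text{weakly in }W^{1,4}_\loc(\M).
\]
\end{hypotheses}

Since $\dim\M=3$, weak convergence in $W^{1,4}_\loc$ implies locally uniform convergence, a fact we use repeatedly. For instance, it shows that the closed forms $e^{-4\psi_\e}\star_{g_\e}\dd\omega_\e$ converge weakly to $e^{-4\psi}\star_g\dd\omega$, so that \eqref{eq:twist} passes to the limit.

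For $U(1)$-symmetric vacuum metrics, \eqref{eq:Burnett} with $k_0=1$ implies Hypotheses \ref{hyp} along a subsequence. Indeed, $g_\e$, $\psi_\e$ and $\mathfrak A_\e$ are smooth functions of the components of $\bm g_\e$, and \eqref{eq:twist} bounds $\omega_\e$ in $W^{1,\infty}_\loc$ once its value at a point is fixed.

\begin{arabictheorem}\label{thm:Einstein}
Assume Hypotheses \ref{hyp} and that every $\bm g_\e$ solves \eqref{eq:vacuum}. Then there is a non-negative Radon measure $\nu$ on $S^*\M\equiv\M\times S^2$ with the following properties.
\begin{enumerate}
\item {\normalfont\textbf{Limit equation.}} We have $[\bRic(\bm g)]_{\alpha3}=[\bRic(\bm g)]_{33}=0$ and, for all vector fields $Y\in C^\infty_c(\M)$,
\[
\int_\M[\bRic(\bm g)]_{\alpha\beta}Y^\alpha Y^\beta\,\dd\mathrm{Vol}_g=\int_{S^*\M}\xi_\alpha\xi_\beta Y^\alpha Y^\beta\,\dd\nu .
\]
\item {\normalfont\textbf{Vlasov equation.}} The support of $\nu$ lies in $\{g^{\alpha\beta}\xi_\alpha\xi_\beta=0\}$, and
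\begin{equation}\label{eq:Vlasov}
\int_{S^*\M}\Big[g^{\alpha\beta}\xi_\alpha\p_{x^\beta}a-\frac12\p_{x^\mu}g^{\alpha\beta}\xi_\alpha\xi_\beta\,\p_{\xi_\mu}a\Big]\dd\nu=0
\end{equation}
whenever $a$ is the positively 1-homogeneous extension of a function in $C^\infty_c(S^*\M)$.
\end{enumerate}
\end{arabictheorem}

As $\bRic(\bm g)(\p_3,\cdot)=0$, part (a) reads the same in the coordinate frame. In the terminology of \cite{HL,GT}, the theorem says that $(\bm g,\nu)$ is a radially averaged measure-valued solution of the restricted Einstein--massless Vlasov system. See \cite[Section 2]{HL} for the relation with Vlasov fields on the full cotangent bundle.

\begin{remark}[Comparison of hypotheses]
The assumptions of \cite[Theorem 1]{GT} imply Hypotheses \ref{hyp}. They require in addition that $g_\e$ be bounded in $W^{1,\infty}_\loc$, that $g_\e$ and $g$ be in elliptic gauge, and that
\[
\|g_\e^{-1}-g^{-1}\|_{L^\infty(K)}\,\|\p^2(\psi_\e-\psi,\omega_\e-\omega)\|_{L^4(K)}\lesssim_K1 .
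\]
That paper also has results on wave maps whose domain metrics do not solve the Einstein equations. We neither use nor reprove those.
\end{remark}

The main obstacle in \cite{HL,GT} is that $\p g_\e$ converges only weakly. Our first observation is that this is an effect of the coordinates.

\begin{arabictheorem}\label{thm:gauge}
Let $g_\e$ and $g$ be smooth Lorentzian metrics on $\M$. Suppose that $g_\e\w g$ in $W^{1,4}_\loc$ and that $\Ric(g_\e)$ is bounded in $L^2_\loc$. Then there are smooth diffeomorphisms $y_\e\colon\M\to\M$ such that
\[
\|y_\e-\id\|_{C^1(\M)}\to0\qquad\text{and}\qquad(y_\e)_*g_\e\to g\quad\text{strongly in }W^{1,4}_\loc .
\]
\end{arabictheorem}

That curvature bounds give regularity and compactness in a suitable gauge is a classical principle \cite{DK,Uhlenbeck}. The closest results are those of Reintjes--Temple \cite{RT1,RT2}, who gain a derivative for connections with $L^p$ curvature, in any signature, by solving an elliptic system built on the Euclidean Laplacian of the chart. Theorem \ref{thm:gauge} is a soft variant of their results. Since we need only compactness, a single Poisson equation suffices, and we give the complete proof in Section \ref{sec:gauge}.

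\subsection{The semilinear and linear terms}

Write $v\cdot v'\equiv\eta_{IJ}v^Iv'^J$ and $v_I\equiv\eta_{IJ}v^J$, where $\eta=\mathrm{diag}(-1,1,1)$. The hyperboloid $\mathbb H\equiv\{v\in\R^3:v\cdot v=-1,\ v^0>0\}$ is parametrized by
\[
\Phi(\psi,\omega)\equiv\tfrac12e^{-2\psi}\big(e^{4\psi}+\omega^2+1,\ e^{4\psi}+\omega^2-1,\ 2\omega\big),\qquad
\dd\Phi\cdot\dd\Phi=4\,\dd\psi^2+e^{-4\psi}\dd\omega^2 .
\]
For $u=\Phi(\psi,\omega)$ with $\psi,\omega\in W^{1,4}_\loc$, the chain rule gives $\mathbb L_{\alpha\beta}=\mathbb L_{\alpha\beta}[u]\equiv\frac12\p_\alpha u\cdot\p_\beta u$ and, in distributions,
\begin{equation}\label{eq:tangential}
\Box_gu\cdot\p_\psi\Phi=4\mathcal E,\qquad\Box_gu\cdot\p_\omega\Phi=\nabla^\alpha(e^{-4\psi}\p_\alpha\omega).
\end{equation}
The first two equations in \eqref{eq:reduced} therefore say that $\Box_gu$ is normal to $\mathbb H$, that is, a multiple of $u$. For smooth $u$, applying $\Box_g$ to $u\cdot u=-1$ identifies the multiple, and we arrive at the wave map equation
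\begin{equation}\label{eq:wavemap}
\Box_gu=(g^{\alpha\beta}\p_\alpha u\cdot\p_\beta u)\,u .
\end{equation}

\begin{arabictheorem}\label{thm:wavemap}
Let $g_\e$ and $g$ be smooth Lorentzian metrics on $\M$ with $g_\e\to g$ strongly in $W^{1,4}_\loc$. Let $u_\e\colon(\M,g_\e)\to\mathbb H$ be smooth wave maps with $u_\e\w u$ in $W^{1,4}_\loc$. Along a subsequence, there is a non-negative Radon measure $\nu$ on $S^*\M$ with the following properties.
\begin{enumerate}
\item {\normalfont\textbf{Limit equation.}} The distribution $\Box_gu$ is the product of $u$ with a function in $L^2_\loc$ and, for all vector fields $Y\in C^\infty_c(\M)$,
\[
\lim_{\e\to0}\int_\M\big(\mathbb L_{\alpha\beta}[u_\e]-\mathbb L_{\alpha\beta}[u]\big)Y^\alpha Y^\beta\,\dd\mathrm{Vol}_g=\int_{S^*\M}\xi_\alpha\xi_\beta Y^\alpha Y^\beta\,\dd\nu .
\]
\item {\normalfont\textbf{Vlasov equation.}} The measure $\nu$ satisfies Theorem \ref{thm:Einstein}\textup{(b)}.
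\end{enumerate}
\end{arabictheorem}

As in \cite{HL,GT}, $\nu$ is an H-measure, and \eqref{eq:Vlasov} comes from testing the equation against $Pu_\e$ for a first order pseudo-differential operator $P$. For linear equations this method goes back to \cite{Tartar,Gerard,FM}. It is known that Calder\'on's estimate handles coefficients which converge strongly in the Lipschitz norm, see \cite[Section 1.1]{HL}, \cite[Section 4.2]{GT} and \cite{BDL}, and we use it in the same way. We also follow \cite{HL} in comparing the energy identity of $u_\e$ with that of $u$.

What differs is the treatment of the nonlinearity. By \eqref{eq:wavemap}, it contributes a weakly convergent function multiplied by $u_\e\cdot Pu_\e$. The latter vanishes if $P$ is a vector field, and we will see that it converges strongly for every $P$. The extrinsic form of the equation was used by Shatah \cite{Shatah} to take weak limits of wave maps into spheres, and a gain in $u\cdot Pu$ for non-local $P$ is central to the work of Da Lio--Rivi\`ere \cite{DR} on half-harmonic maps.

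\section{Preliminaries on H-measures and commutators}

We write $\Psi^k$ for the properly supported scalar polyhomogeneous pseudo-differential operators of order $k$ on $\M$, and $\Psi^k_c$ for those whose kernel is compactly supported in $\M\times\M$; see \cite[Section 18.1]{Hormander}. They map $H^s_\loc$ continuously into $H^{s-k}_\loc$. The principal symbol is normalized by $\sigma(\p_\alpha)=i\xi_\alpha$. If $P\in\Psi^1_c$ has $\sigma(P)=ia$ and $h$ is a smooth function, then $[\p_\alpha,P]\in\Psi^1_c$ and $[P,h]\in\Psi^0_c$, with
\begin{equation}\label{eq:symbols}
\sigma([\p_\alpha,P])=i\,\p_{x^\alpha}a,\qquad\sigma([P,h])=\p_{\xi_\mu}a\,\p_{x^\mu}h .
\end{equation}
We set $\langle f,f'\rangle\equiv\int f\overline{f'}\,\dd x$ for scalar functions, and $\langle v,v'\rangle\equiv\eta_{IJ}\langle v^I,v'^J\rangle$ for $\mathbb C^3$-valued ones.

\begin{theorem}[Existence of H-measures \cite{Tartar,Gerard}]\label{thm:H}
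Let $w_\e\w0$ in $H^1_\loc(\M,\R^3)$. Along a subsequence, there is a Hermitian positive semi-definite matrix $(m^{IJ})$ of Radon measures on $S^*\M$ such that
\begin{equation}\label{eq:H}
\lim_{\e\to0}\langle\varphi Aw_\e^I,Bw_\e^J\rangle=\int_{S^*\M}\varphi\,\sigma(A)\overline{\sigma(B)}\,\dd m^{IJ}
\qquad\text{for all }A,B\in\Psi^1,\ \varphi\in C^0_c(\M).
\end{equation}
\end{theorem}

This is the usual $L^2$ statement applied to $\Lambda w_\e$, where $\Lambda\in\Psi^1$ has principal symbol $|\xi|$. It extends from smooth to continuous $\varphi$ by uniform approximation.

\begin{theorem}[Calder\'on commutator \cite{Calderon,CM,MC}]\label{thm:Calderon}
If $P\in\Psi^1_c$ and $1<p<\infty$, then $\|[P,h]f\|_{L^p}\le C(P,p)\|\p h\|_{L^\infty}\|f\|_{L^p}$ for all Lipschitz functions $h$ on $\R^3$.
\end{theorem}

We need this estimate with different H\"older exponents. Such variants are also classical; for completeness, Appendix \ref{sec:appendix} deduces the following one from Theorem \ref{thm:Calderon}.

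\begin{lemma}\label{lem:Calderon}
If $P\in\Psi^1_c$, then for all $h,f_1,f_2\in C^\infty_c(\R^3)$
\[
|\langle[P,h]f_1,f_2\rangle|\le C(P)\|\p h\|_{L^4}\|f_1\|_{L^4}\|f_2\|_{L^4}.
\]
\end{lemma}

\section{Three-dimensional metrics with bounded curvature}\label{sec:gauge}

Christoffel symbols are symmetric in their lower indices, and the curvature controls their curl. They are therefore Hessians up to a compact error, and a Hessian is exactly what a change of coordinates subtracts from them.

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:gauge}}}]
It is enough to obtain convergence in $W^{1,4}(U)$ for a given open set $U\Subset\M$: the theorem then follows by letting $U$ exhaust $\M$ sufficiently slowly as $\e\to0$. Fix an open set $U'$ with $U\Subset U'\Subset\M$, a cutoff $\chi\in C^\infty_c(\M)$ equal to $1$ on $U'$, and a ball $B\subset\R^3$ containing its support. Let $\Gamma_\e$ and $\Gamma$ be the Christoffel symbols of $g_\e$ and $g$. Suppressing $\e$ on the left-hand sides, set
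\[
S^\mu_{\alpha\beta}\equiv\chi\,(\Gamma_\e-\Gamma)^\mu_{\alpha\beta},\qquad
C^\mu_{\gamma\alpha\beta}\equiv\p_\gamma S^\mu_{\alpha\beta}-\p_\alpha S^\mu_{\gamma\beta}.
\]
Since $g_\e^{-1}\to g^{-1}$ locally uniformly, $S\w0$ in $L^4$. In three dimensions the Riemann tensor is a linear function of the Ricci tensor, with coefficients polynomial in the metric and its inverse. Hence
\[
\p_\gamma(\Gamma_\e)^\mu_{\alpha\beta}-\p_\alpha(\Gamma_\e)^\mu_{\gamma\beta}=[\mathrm{Riem}(g_\e)]^\mu{}_{\beta\gamma\alpha}+O(|\Gamma_\e|^2)
\]
is bounded in $L^2_\loc$, and so $C$ is bounded in $L^2$.

\medskip\noindent\textbf{Step 1:} $S$ is almost a Hessian. Let $\Delta$ be the Euclidean Laplacian in all three variables, and let $\Delta^{-1}$ be convolution with $-1/(4\pi|x|)$. By the Calder\'on--Zygmund inequality, $\Delta^{-1}\colon L^p(B)\to W^{2,p}(B)$ is bounded for $1<p<\infty$. The smooth functions
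\[
\phi^\mu\equiv\Delta^{-1}\sum_\gamma S^\mu_{\gamma\gamma}
\]
thus tend to zero weakly in $W^{2,4}(B)$, and hence strongly in $C^1(\overline B)$. The symmetry $S^\mu_{\gamma\beta}=S^\mu_{\beta\gamma}$ gives
\[
\Delta S^\mu_{\alpha\beta}-\p_\alpha\p_\beta\sum_\gamma S^\mu_{\gamma\gamma}=\sum_\gamma\big(\p_\gamma C^\mu_{\gamma\alpha\beta}+\p_\alpha C^\mu_{\gamma\beta\gamma}\big).
\]
All functions here have compact support, so we may apply $\Delta^{-1}$ to find
\[
S^\mu_{\alpha\beta}-\p_\alpha\p_\beta\phi^\mu=\sum_\gamma\big(\p_\gamma\Delta^{-1}C^\mu_{\gamma\alpha\beta}+\p_\alpha\Delta^{-1}C^\mu_{\gamma\beta\gamma}\big).
\]
The right-hand side is bounded in $W^{1,2}(B)$, which embeds compactly in $L^4(B)$. The left-hand side tends to zero weakly. Therefore
\begin{equation}\label{eq:Hessian}
S^\mu_{\alpha\beta}-\p_\alpha\p_\beta\phi^\mu\to0\quad\text{strongly in }L^4(B).
\end{equation}

\noindent\textbf{Step 2:} the new coordinates. Let $y_\e\equiv\id+\chi\phi$, so that $\|y_\e-\id\|_{C^1(\R^3)}\to0$. For small $\e$ this is a diffeomorphism of $\R^3$ which fixes every point outside $\M$, and so it restricts to a diffeomorphism of $\M$. For the other values of $\e$ we take the identity instead.

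The metrics $\hat g_\e\equiv(y_\e)_*g_\e$ converge to $g$ locally uniformly. On $U'$, the transformation law for their Christoffel symbols $\hat\Gamma_\e$ reads
\begin{align*}
\big((\hat\Gamma_\e)^\mu_{\rho\tau}\circ y_\e\big)\,\p_\alpha y_\e^\rho\,\p_\beta y_\e^\tau
&=(\Gamma_\e)^\gamma_{\alpha\beta}\,\p_\gamma y_\e^\mu-\p_\alpha\p_\beta y_\e^\mu\\
&=\Gamma^\mu_{\alpha\beta}+\big(S^\mu_{\alpha\beta}-\p_\alpha\p_\beta\phi^\mu\big)+(\Gamma_\e)^\gamma_{\alpha\beta}\,\p_\gamma\phi^\mu .
\end{align*}
The last two terms tend to zero in $L^4(U')$, by \eqref{eq:Hessian} and because $\p\phi\to0$ uniformly. As $y_\e\to\id$ in $C^1$ and $\Gamma$ is continuous, we get $(\hat\Gamma_\e-\Gamma)\circ y_\e\to0$ in $L^4(U')$, and a change of variables gives $\hat\Gamma_\e\to\Gamma$ in $L^4(U)$. Finally, the identity $\p_\gamma g_{\alpha\beta}=g_{\mu\beta}\Gamma^\mu_{\gamma\alpha}+g_{\alpha\mu}\Gamma^\mu_{\gamma\beta}$, applied to $\hat g_\e$ and to $g$, shows that $\p\hat g_\e\to\p g$ in $L^4(U)$.
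\end{proof}

\section{Wave maps with strongly convergent coefficients}

In this section we prove Theorem \ref{thm:wavemap}. Set
\[
w_\e\equiv u_\e-u,\qquad G_\e^{\alpha\beta}\equiv\sqrt{|g_\e|}\,g_\e^{\alpha\beta},\qquad G^{\alpha\beta}\equiv\sqrt{|g|}\,g^{\alpha\beta},\qquad\kappa_\e\equiv G_\e^{\alpha\beta}\p_\alpha u_\e\cdot\p_\beta u_\e .
\]
Then $G_\e\to G$ strongly in $W^{1,4}_\loc$, $w_\e\to0$ locally uniformly, and $u$ takes values in $\mathbb H$. We pass to a subsequence along which $\kappa_\e\w\kappa$ in $L^2_\loc$ and $w_\e$ has an H-measure $(m^{IJ})$. Equation \eqref{eq:wavemap} and its distributional limit are
\begin{equation}\label{eq:divergence}
\p_\alpha(G_\e^{\alpha\beta}\p_\beta u_\e)=\kappa_\e u_\e,\qquad\p_\alpha(G^{\alpha\beta}\p_\beta u)=\kappa u .
\end{equation}
We will not need to identify $\kappa$. Define
\[
m\equiv\eta_{IJ}m^{IJ},\qquad\nu\equiv\tfrac12\sqrt{|g|}\,m .
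\]

\subsection{The H-measure and its properties}

The next lemma expresses the fact that the oscillations are tangent to $\mathbb H$. It is all we need in order to handle the nonlinearity.

\begin{lemma}\label{lem:tangent}
The measure $m$ is non-negative, and $u_\e\cdot Pu_\e\to u\cdot Pu$ strongly in $L^2$ for every $P\in\Psi^1_c$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof}}]
Since $u_\e\cdot\p_\alpha u_\e=u\cdot\p_\alpha u=0$, we have
\[
u\cdot\p_\alpha w_\e=-w_\e\cdot\p_\alpha u_\e\to0\quad\text{in }L^2_\loc .
\]
The function $u$ is continuous, so \eqref{eq:H} gives, for $\varphi\in C^0_c(\M)$,
\[
\int\varphi\,u_Iu_J\,\dd m^{IJ}=\lim_{\e\to0}\sum_\alpha\int\varphi\,|u\cdot\p_\alpha w_\e|^2\,\dd x=0 .
\]
Hence the non-negative measure $u_Iu_Jm^{IJ}$ vanishes, and $m=(\eta_{IJ}+u_Iu_J)m^{IJ}$. The quadratic form $v\cdot v+(u\cdot v)^2$ is the squared length of the projection of $v$ onto the spacelike plane $T_u\mathbb H$. It is thus positive semi-definite, and $m\ge0$.

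For the second claim, write $u_\e\cdot Pu_\e-u\cdot Pu=w_\e\cdot Pu_\e+u\cdot Pw_\e$. The first term tends to zero in $L^2$ because $w_\e\to0$ locally uniformly. For the second term, \eqref{eq:H} gives
\[
\lim_{\e\to0}\|u\cdot Pw_\e\|_{L^2}^2=\int|\sigma(P)|^2u_Iu_J\,\dd m^{IJ}=0 .\qedhere
\]
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:wavemap}(a) and of the support property}}]
By \eqref{eq:divergence}, $\Box_gu=|g|^{-1/2}\kappa u$. Next, $\mathbb L[u_\e]-\mathbb L[u]-\mathbb L[w_\e]$ is linear in $\p w_\e$, so it tends to zero weakly. The formula in (a) is then \eqref{eq:H} with $A=B=Y^\alpha\p_\alpha$.

To locate the support, take $A\in\Psi^0_c$ and test the first equation in \eqref{eq:divergence} against $Aw_\e$, which tends to zero weakly in $H^1$ and strongly in $L^2$:
\[
\langle\p_\alpha Aw_\e,G_\e^{\alpha\beta}\p_\beta u_\e\rangle=-\langle Aw_\e,\kappa_\e u_\e\rangle\to0 .
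\]
Replacing $G_\e$ by $G$, and then $u_\e$ by $w_\e$, changes the left-hand side by $o(1)$. Hence $\int\sigma(A)\,G^{\alpha\beta}\xi_\alpha\xi_\beta\,\dd m=0$ for every $A$, that is,
\begin{equation}\label{eq:support}
g^{\alpha\beta}\xi_\alpha\xi_\beta\,m=0 .\qedhere
\end{equation}
\end{proof}

\subsection{Propagation}

\begin{proof}[\textup{\textbf{Proof of \eqref{eq:Vlasov} in Theorem \ref{thm:wavemap}(b)}}]
We may assume that $a$ is real. Choose $P\in\Psi^1_c$ with $\sigma(P)=ia$. Replacing $P$ by $\frac12(P-P^*)$, we arrange that $P^*=-P$. Fix an open set $U\Subset\M$ such that the kernel of $P$ is supported in $U\times U$.

\medskip\noindent\textbf{Step 1:} the energy identity. For a smooth real symmetric matrix field $h^{\alpha\beta}$ and $v\in H^1_\loc(\M,\R^3)$, let
\[
Q[h,v]\equiv\Re\big\langle h^{\alpha\beta}[\p_\alpha,P]v,\p_\beta v\big\rangle-\tfrac12\big\langle[P,h^{\alpha\beta}]\p_\alpha v,\p_\beta v\big\rangle .
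\]
This is linear in $h$ and, for fixed $h$, it is a continuous quadratic form on $H^1(U)$. For smooth $v$ we have
\begin{equation}\label{eq:energy}
Q[h,v]=-\Re\big\langle Pv,\p_\alpha(h^{\alpha\beta}\p_\beta v)\big\rangle .
\end{equation}
To see this, integrate by parts on the right, write $\p_\alpha P=[\p_\alpha,P]+P\p_\alpha$, and note that the self-adjoint part of $h^{\alpha\beta}P$ is $-\frac12[P,h^{\alpha\beta}]$.

Identity \eqref{eq:energy} remains true if $v\in H^1_\loc$ and $\p_\alpha(h^{\alpha\beta}\p_\beta v)\in L^2_\loc$. Indeed, the mollifications $v_\delta$ converge to $v$ in $H^1(U)$, and $\p_\alpha(h^{\alpha\beta}\p_\beta v_\delta)\to\p_\alpha(h^{\alpha\beta}\p_\beta v)$ in $L^2(U)$ by Friedrichs' lemma \cite[Section 17.1]{Hormander}. We may therefore apply it to both equations in \eqref{eq:divergence}. By Lemma \ref{lem:tangent} and the weak convergence of $\kappa_\e$,
\begin{equation}\label{eq:Qlimit}
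Q[G_\e,u_\e]=-\Re\int\kappa_\e\,(u_\e\cdot Pu_\e)\,\dd x\ \longrightarrow\ -\Re\int\kappa\,(u\cdot Pu)\,\dd x=Q[G,u].
\end{equation}

\noindent\textbf{Step 2:} passage to the limit. We estimate the first term of $Q[G_\e-G,u_\e]$ by Cauchy--Schwarz and the second, after inserting cutoffs supported in $U$, by Lemma \ref{lem:Calderon}:
\[
|Q[G_\e-G,u_\e]|\lesssim\big(\|G_\e-G\|_{L^\infty(U)}+\|\p(G_\e-G)\|_{L^4(U)}\big)\|u_\e\|_{W^{1,4}(U)}^2\to0 .
\]
Together with \eqref{eq:Qlimit}, this gives $Q[G,u+w_\e]\to Q[G,u]$. The cross terms vanish in the limit, since $w_\e\w0$ in $H^1(U)$, and so $Q[G,w_\e]\to0$. Computing the same limit with \eqref{eq:symbols} and \eqref{eq:H}, we find
\[
0=\int_{S^*\M}\Big[G^{\alpha\beta}\xi_\beta\,\p_{x^\alpha}a-\frac12\p_{x^\mu}G^{\alpha\beta}\xi_\alpha\xi_\beta\,\p_{\xi_\mu}a\Big]\dd m .
\]
By \eqref{eq:support}, the term in which $\p_{x^\mu}$ falls on $\sqrt{|g|}$ is zero. What remains is \eqref{eq:Vlasov}.
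\end{proof}

\section{Proof of Theorem \ref{thm:Einstein}}

\begin{proof}[\textup{\textbf{Proof}}]
Let $u_\e\equiv\Phi(\psi_\e,\omega_\e)$ and $u\equiv\Phi(\psi,\omega)$, so that $u_\e\w u$ in $W^{1,4}_\loc$. By \eqref{eq:reduced}, $u_\e$ is a wave map on $(\M,g_\e)$, and $\Ric(g_\e)=\mathbb L[u_\e]$ is bounded in $L^2_\loc$. Take the diffeomorphisms of Theorem \ref{thm:gauge} and set
\[
\hat g_\e\equiv(y_\e)_*g_\e,\qquad\hat u_\e\equiv u_\e\circ y_\e^{-1}.
\]
The equations are covariant, so $\hat u_\e$ is a wave map on $(\M,\hat g_\e)$ and $\Ric(\hat g_\e)=\mathbb L[\hat u_\e]$. Since $y_\e\to\id$ in $C^1$, the maps $\hat u_\e$ are bounded in $W^{1,4}_\loc$ and converge locally uniformly to the same limit $u$. Theorem \ref{thm:wavemap} therefore applies to $(\hat g_\e,\hat u_\e)$, and it provides a measure $\nu\ge0$ satisfying part (b).

We turn to part (a). The components $[\bRic(\bm g)]_{\alpha3}$ vanish by \eqref{eq:twist}. As $\Box_gu$ is a multiple of $u$, \eqref{eq:tangential} gives $\mathcal E=0$, and \eqref{eq:Ricci4} becomes
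\[
[\bRic(\bm g)]_{33}=0,\qquad[\bRic(\bm g)]_{\alpha\beta}=[\Ric(g)]_{\alpha\beta}-\mathbb L_{\alpha\beta}[u].
\]
The Ricci tensor has the schematic form $\p\Gamma+\Gamma\Gamma$, and the Christoffel symbols of $\hat g_\e$ converge strongly in $L^4_\loc$. Hence $\Ric(g)$ is the distributional limit of $\Ric(\hat g_\e)=\mathbb L[\hat u_\e]$, and Theorem \ref{thm:wavemap}(a) completes the proof.
\end{proof}

\appendix
\section{On the Calder\'on commutator}\label{sec:appendix}

We derive Lemma \ref{lem:Calderon} from Theorem \ref{thm:Calderon} by the standard device of Lipschitz truncation \cite{AF}.

\begin{proof}[\textup{\textbf{Proof of Lemma \ref{lem:Calderon}}}]
Since $P\in\Psi^1_c$, we may assume that $f_1$ and $f_2$ are supported in a fixed compact set. Normalize $\|\p h\|_{L^4}=\|f_1\|_{L^4}=\|f_2\|_{L^4}=1$. The centered Hardy--Littlewood maximal function $H$ of $|\p h|$ is bounded and continuous, and it satisfies
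\[
\|H\|_{L^4}\lesssim1,\qquad|h(x)-h(x')|\lesssim|x-x'|\,\big(H(x)+H(x')\big).
\]
For $k\ge0$, the closed set $F_k\equiv\{H\ge2^k\}$ thus has measure $|F_k|\lesssim2^{-4k}$, and the restriction of $h$ to its complement extends to a function $h_k$ on $\R^3$ with Lipschitz constant $\lesssim2^k$. As $F_k$ is empty for large $k$, we obtain a finite decomposition
\[
h=h_0+\sum_{k\ge0}b_k,\qquad b_k\equiv h_{k+1}-h_k,\qquad b_k=0\text{ outside }F_k .
\]
The contribution of $h_0$ is bounded by Theorem \ref{thm:Calderon} with $p=2$. The form $\langle[P,b_k]\,\cdot\,,\cdot\,\rangle$ vanishes on pairs of functions in $C^\infty_c(\R^3\setminus F_k)$ and hence, by density, on pairs in $L^2(\R^3\setminus F_k)$. Theorem \ref{thm:Calderon} with $p=\frac43$ and $p=4$, followed by H\"older's inequality, now gives
\[
|\langle[P,b_k]f_1,f_2\rangle|\lesssim2^k\big(\|f_1\|_{L^{4/3}(F_k)}+\|f_2\|_{L^{4/3}(F_k)}\big)\lesssim2^k|F_k|^{1/2}\lesssim2^{-k}.
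\]
Summing over $k$ proves the lemma.
\end{proof}

\end{document}
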